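\documentclass[leqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\HZ}{\mathrm{H}\mathbf{Z}}
\newcommand{\HZt}{\widetilde{\mathrm{H}}\mathbf{Z}}
\newcommand{\HWZ}{\mathrm{H}_W\mathbf{Z}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{The Morel Structure Conjecture via Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

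\begin{document}

\begin{abstract}
We give a short proof of the Morel structure conjecture over every perfect field. In characteristic \(2\), the effectivity of Witt K-theory is read off from the Frobenius of the semilocal simplex, and the Geisser--Levine theorem is not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In topology, every nonzero Postnikov layer of \(\mathrm{KO}\) is a shift of \(\HZ\) or of \(\HZ/2\). The motivic counterpart of \(\mathrm{KO}\) is Hermitian K-theory, and the tower that best preserves this picture is the very effective slice filtration. Its layers were found by Bachmann \cite{Bac17} over perfect fields of characteristic not \(2\), and by Kolderup--R\"ondigs--{\O}stv{\ae}r \cite{KRO25} over more general bases. Two new theories occur in the answer: Milnor--Witt motivic cohomology \(\HZt\) and Witt motivic cohomology \(\HWZ\), the effective covers of Milnor--Witt and Witt K-theory. Morel's conjecture assembles them from familiar pieces. It was proved by Bachmann \cite[Thm.~17]{Bac17} in characteristic not \(2\) and by Bertizzolo \cite{Ber26} in characteristic \(2\).

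\begin{theorem}[Morel structure conjecture, first part]\label{thm:one}
Over any perfect field \(k\), applying the counit \(f^0\to\mathrm{id}\) to the quotient map \(\rmH\K^{MW}\to\rmH\K^M\) gives a cartesian square in \(\SH(k)\):
\[
\begin{tikzcd}
\HZt=f^0(\rmH\K^{MW}) \ar[r]\ar[d] & \rmH\K^{MW}\ar[d]\\
\HZ\simeq f^0(\rmH\K^{M}) \ar[r] & \rmH\K^{M}.
\end{tikzcd}
\]
\end{theorem}

\begin{theorem}[Morel structure conjecture, second part]\label{thm:two}
Over any perfect field \(k\), applying the counit to the quotient map \(\rmH\K^{W}\to\rmH(\K^M/2)\) gives a cartesian square in \(\SH(k)\):
\[
\begin{tikzcd}
\HWZ=f^0(\rmH\K^{W}) \ar[r]\ar[d] & \rmH\K^{W}\ar[d]\\
\HZ/2\simeq f^0(\rmH(\K^{M}/2)) \ar[r] & \rmH(\K^{M}/2).
\end{tikzcd}
\]
\end{theorem}

The main result of \cite{Ber26} is that in characteristic \(2\) the spectrum \(\rmH\K^W\) is itself effective (Theorem \ref{thm:eff} below). By a criterion of Bachmann--Fasel, this says that the powers \(\I^n\), \(n\geq1\), of the fundamental ideal are acyclic on the semilocal simplex \(\hD^\bullet_F\) of every function field \(F\). The proof in \cite{Ber26} uses the Geisser--Levine theorem \cite{GL00} to compare consecutive powers, and then a connectivity estimate as \(n\to\infty\).

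We replace both steps by one observation. The endomorphism \(\psi\) of \(\hD^\bullet_F\) that squares the coordinates acts invertibly on the homology in question. But \(\psi^*\) kills \(\I^n\) as soon as \(2^n>[F:F^2]\), and on \(\I^n/\I^{n+1}\) it factors through the points of a smooth scheme, which forces it to vanish on homology. The Geisser--Levine theorem with \(\Z/p\)-coefficients comes out as a by-product (Remark \ref{rmk:GL}).

The rest of the proof also shortens. Both squares have the same vertical fiber, so there is no need to work modulo \(2\) and with \(2\) inverted separately. In characteristic not \(2\), a brief argument with the class of \(-1\) replaces the use of Hermitian K-theory in \cite{Bac17}. The deep inputs that remain are the Bachmann--Fasel criterion and the Milnor conjectures, which in characteristic \(2\) are Kato's theorem.

\subsection{Outline}
Section \ref{sec:prelim} states the results we quote and reduces both theorems to one effectivity statement. Section \ref{sec:not2} proves that statement in characteristic not \(2\). Section \ref{sec:char2}, which does not depend on Section \ref{sec:not2}, treats characteristic \(2\).

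\subsection{Conventions}
The field \(k\) is perfect, and a \emph{function field} is a finitely generated extension of \(k\). Quotients of homotopy modules, such as \(\K^M/2\), are cokernels in the heart. Differential forms are taken over \(k\).

\subsection{Acknowledgment of sources}
Applying the Bachmann--Fasel criterion to the filtration by the \(\I^n\) is the strategy of \cite{Ber26}, and Section \ref{sec:not2} adapts the limit argument given there. The stabilization of the \(\I^n\) under multiplication by \(2\) used in that section is well known; see \cite{Jac17}. Testing logarithmic forms on semilocal schemes goes back to \cite{GL00}; see also \cite{Kah02}. The Frobenius of the simplex is familiar from the study of cycle complexes, for instance in \cite[App.~A]{Mat26}. The scheme in Lemma \ref{lem:U} is an explicit relative of the unipotent groups that represent logarithmic forms in Kato's duality theory \cite{Kat86}, \cite[\S3]{Suz22}.

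\section{Preliminaries}\label{sec:prelim}

\subsection{SH and homotopy modules}
For \(E\in\SH(k)\) and \(X\) smooth, let \(E(X)\) be the spectrum of maps \(\Sigma^\infty_+X\to E\). We extend this to essentially smooth schemes by filtered colimits. Write \(f^1E\to f^0E\to s^0E\) for the cofiber sequence defining the zeroth slice. Since \((f^0E)(X)\simeq E(X)\), there is a natural map \(E(X)\to(s^0E)(X)\).

We use the basic theory of homotopy modules \cite{Mor04a,Mor12}. They form the heart of \(\SH(k)\), and the spectrum \(\rmH M\) of a homotopy module \(M_*\) satisfies
\[
(\rmH M\otimes\Gm^{\otimes n})(X)\simeq R\Gamma_{\mathrm{Nis}}(X,M_n).
\]
Exactness is detected on function fields. For \(X\) connected, \(M_n(X)\) is the subgroup of \(M_n(k(X))\) on which the residues at all points of codimension one vanish.

\subsection{Milnor--Witt K-theory and the fundamental ideal}
Recall that \(\K^{MW}=\pi_0\Sph\), and that \(\eta h=0\) for \(h=2+\eta[-1]\). Put \(\K^M=\K^{MW}/\eta\) and \(\K^W=\K^{MW}/h\), so that \(\K^W/\eta=\K^M/2\). The identifications \(f^0\rmH\K^M\simeq\HZ\) and \(f^0\rmH(\K^M/2)\simeq\HZ/2\) hold because motivic cohomology is effective and is constant in weight zero (cf.\ \cite[Lemma 12]{Bac17}).

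\begin{theorem}[Morel \cite{Mor04b}; Carlier {\cite[Thm.~3.12]{Car23}} in characteristic \(2\)]\label{thm:KW}
For a field \(L\), the rule \([a]\mapsto 1-\langle a\rangle\) identifies \(K^W_n(L)\) with the power \(I^n(L)\) of the fundamental ideal, where \(I^n(L)=W(L)\) for \(n\leq0\). Up to sign, \(\eta\) becomes the inclusion \(I^{n+1}(L)\subset I^n(L)\).
\end{theorem}

We therefore write \(\I^n=\K^W_n\). Since \(\eta\) is injective on \(\K^W\), there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\I^{*+1}\xrightarrow{\ \eta\ }\I^*\to\K^M_*/2\to0 .
\end{equation}

\begin{proposition}\label{prop:red}
Each of Theorems \ref{thm:one} and \ref{thm:two} is equivalent to the effectivity of \(\rmH\K^W\otimes\Gm\).
\end{proposition}

\begin{proof}
As \(\eta h=0\), multiplication by \(\eta\) induces a map \(\I^{*+1}\to\K^{MW}_*\) with cokernel \(\K^M_*\). It is injective, because its composite with \(\K^{MW}_*\to\I^*\) is. Together with \eqref{eq:ses}, this shows that the right vertical map of either square has fiber \(J=\rmH\K^W\otimes\Gm\). The functor \(f^0\) is exact, so either square is cartesian exactly when \(f^0J\to J\) is an equivalence.
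\end{proof}

\subsection{Effective objects and the semilocal simplex}
For a function field \(F\), let \(\hD^m_F\) be the semilocalization of \(\Delta^m_F=\operatorname{Spec}F[t_0,\dots,t_m]/(\sum t_i-1)\) at its vertices. These form a cosimplicial scheme, and we get an exact functor to spectra
\[
\Phi_F(E)=\bigl|E(\hD^\bullet_F)\bigr| .
\]
For a homotopy module \(M_*\) we abbreviate \(\Phi_F(\rmH M\otimes\Gm^{\otimes n})\) to \(\Phi_F(M_n)\).

\begin{theorem}[Bachmann--Fasel {\cite[Thm.~4.4]{BF17}}, after Levine \cite{Lev08}]\label{thm:BF}
Let \(k\) be a perfect field. Then \(E\in\SH(k)\) is effective if and only if \(\Phi_F(E\otimes\Gm^{\otimes n})\simeq0\) for all \(n\geq1\) and all function fields \(F\).
\end{theorem}

The next lemma collects three standard facts.

\begin{lemma}\label{lem:std}
Let \(E\in\SH(k)\) and \(N=s^0E\).
\begin{enumerate}
\item If \(V\) is a dense open subscheme of a smooth scheme \(X\), then \(N(X)\simeq N(V)\).
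\item The maps \(\Phi_F(E)\to\Phi_F(N)\leftarrow N(F)\) are equivalences. Hence \(\Phi_F(E)\simeq\Phi_{F(t)}(E)\), and it suffices to test infinite fields in Theorem \ref{thm:BF}.
\item If \(F\) is infinite and \(M_*\) is a homotopy module, then \(\Phi_F(M_n)\) is the connective spectrum associated with the simplicial abelian group \(M_n(\hD^\bullet_F)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stratify \(X\setminus V\) by smooth schemes. By purity, \(\Sigma^\infty(X/V)\) is an iterated extension of Thom spectra of vector bundles of positive rank. So it is \(1\)-effective and has no nonzero map to any shift of \(N\).

(2) Theorem \ref{thm:BF} gives \(\Phi_F(f^1E)\simeq0\), which proves the first equivalence. By (1) and \(\A^1\)-invariance, \(N(F)\to N(\hD^m_F)\) is an equivalence for every \(m\), and so is \(N(F)\to N(F(t))\).

(3) Over an infinite field, a cohomology theory with Nisnevich excision and \(\A^1\)-invariance restricts injectively from a semilocalization of a smooth connected affine scheme to its generic point \cite[Thm.~5.1.10 and \S5.3]{CHK97}. Fields have no higher Nisnevich cohomology, so \(H^i_{\mathrm{Nis}}(\hD^m_F,M_n)=0\) for \(i>0\).
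\end{proof}

\subsection{Logarithmic forms}
Suppose that \(k\) has characteristic \(2\). The Cartier operator \(C\) takes closed \(n\)-forms to \(n\)-forms. It is additive, commutes with pullback, satisfies \(C(f^2\omega)=fC(\omega)\), and is surjective over a field. For \(X\) essentially smooth, put
\[
\nu^n(X)=\{\omega\in\Omega^n(X): d\omega=0,\ C\omega=\omega\}.
\]

\begin{theorem}[Kato \cite{Kat82}]\label{thm:Kato}
For a field \(L\) of characteristic \(2\), the map \(\{a_1,\dots,a_n\}\mapsto\dlog a_1\wedge\dots\wedge\dlog a_n\) is an isomorphism \(K^M_n(L)/2\to\nu^n(L)\).
\end{theorem}

This gives an isomorphism of sheaves \(\K^M_n/2\cong\nu^n\) by the usual residue computation (cf.\ \cite{GS88}). Along a smooth divisor with local equation \(\varpi\), write a class as \(\alpha=\alpha_0+\{\varpi\}\alpha_1\), where the \(\alpha_i\) are sums of symbols of units. Then \(\dlog\alpha\) is regular at the generic point of the divisor if and only if \(\dlog\bar\alpha_1=0\), that is, if and only if the residue \(\bar\alpha_1\) of \(\alpha\) is zero. In that case \(\dlog\alpha\) restricts to \(\dlog\bar\alpha_0\). So sections correspond, compatibly with restriction to smooth divisors and with dominant maps. Locally, every morphism of smooth schemes is a composite of maps of these two kinds.

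\section{Characteristic not 2}\label{sec:not2}

In this section \(k\) has characteristic different from \(2\). We use the Milnor conjectures \cite{Voe03,OVV07,Mor05} in two forms. First, there is a cofiber sequence
\begin{equation}\label{eq:tau}
\HZ/2\otimes\Gm^{\otimes-1}[1]\xrightarrow{\ \tau\ }\HZ/2\longrightarrow\rmH(\K^M/2).
\end{equation}
Second, \(I^j(L)/I^{j+1}(L)\cong H^j_{\text{\'et}}(L,\Z/2)\) for every field \(L\) over \(k\).

\begin{lemma}\label{lem:two}
If a field \(L\) over \(k\) has transcendence degree at most \(e\) over its prime field, then \(2\colon I^j(L)\to I^{j+1}(L)\) is bijective for \(j\geq e+3\).
\end{lemma}

\begin{proof}
The field \(L'=L(\sqrt{-1})\) has \(2\)-cohomological dimension at most \(e+2\) \cite[II.4]{Ser97}. Hence \(I^j(L')=\bigcap_iI^i(L')\), which is zero by Arason--Pfister \cite{AP71}. By \cite[Cor.~35.27]{EKM08}, the vanishing of \(I^i(L')\) implies that \(I^i(L)\) is torsion free and equal to \(2I^{i-1}(L)\). Apply this for \(i=j\) and \(i=j+1\).
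\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two} in characteristic not \(2\)]
We show that \(\rmH\K^W\otimes\Gm\) is effective. Base change from the prime field preserves effectivity and is t-exact \cite[\S2.1]{Hoy15}, and \(\rmH\K^W=\tau_{\leq0}(\Sph/h)\). So we may assume that \(k\) is a prime field. Fix an infinite function field \(F\) and \(m\geq0\). We must prove that \(\pi_m\Phi_F(\I^n)=0\) for \(n\geq2\).

By \eqref{eq:tau}, \(\rmH(\K^M/2)\otimes\Gm\) is effective, so \(\Phi_F(\K^M_n/2)\simeq0\) for \(n\geq2\). By \eqref{eq:ses}, the groups \(\pi_m\Phi_F(\I^n)\) with \(n\geq2\) are therefore all isomorphic. It is enough to show that for large \(n\) the map
\begin{equation}\label{eq:rho}
\pi_m\Phi_F(\I^n)\longrightarrow\pi_m\Phi_F(\I^{n+1})
\end{equation}
induced by \(2\colon\I^n\to\I^{n+1}\) is both zero and surjective.

Up to sign, this map comes from \([-1]\colon E\to E\otimes\Gm\) with \(E=\rmH\K^W\otimes\Gm^{\otimes n}\). Since \(\Phi_F(E)\simeq\Phi_F(f^0E)\), it factors through \(\pi_m\Phi_F(f^0E\otimes\Gm)\), which is zero by Theorem \ref{thm:BF}.

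Now take \(n\geq\operatorname{trdeg}(F/k)+m+4\) and \(i\leq m\). By Lemma \ref{lem:two}, the map \(2\colon I^n\to I^{n+1}\) is bijective at the generic point of \(\hD^i_F\), and \(2\colon I^{n-1}\to I^n\) is injective at its points of codimension one. Residues commute with multiplication by \(2\), so \(2\colon\I^n(\hD^i_F)\to\I^{n+1}(\hD^i_F)\) is bijective. Thus every \(m\)-cycle of \(\I^{n+1}(\hD^\bullet_F)\) is twice an \(m\)-cycle of \(\I^n(\hD^\bullet_F)\), and \eqref{eq:rho} is surjective by Lemma \ref{lem:std}(3).
\end{proof}

\section{Characteristic 2}\label{sec:char2}

\subsection{The proof}
The following stronger statement is the main result of \cite{Ber26}.

\begin{theorem}\label{thm:eff}
Over a perfect field of characteristic \(2\), the spectrum \(\rmH\K^W\) is effective.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two} in characteristic \(2\)]
By Theorem \ref{thm:eff}, \(\rmH\K^W\otimes\Gm\) is effective. Apply Proposition \ref{prop:red}.
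\end{proof}

\subsection{Effectivity of Witt K-theory}
Fix an infinite function field \(F\) and write \([F:F^2]=2^d\). Squaring is additive, so the \(F\)-morphisms
\[
(t_0,\dots,t_m)\longmapsto(t_0^2,\dots,t_m^2)
\]
form an endomorphism of the cosimplicial scheme \(\Delta^\bullet_F\). It fixes the vertices, so it induces an endomorphism \(\psi\) of \(\hD^\bullet_F\).

\begin{lemma}\label{lem:inv}
For every \(E\in\SH(k)\), the endomorphism \(\psi^*\) of \(\Phi_F(E)\) is an equivalence.
\end{lemma}

\begin{proof}
Since \(\psi\) is a morphism over \(F\), the equivalences of Lemma \ref{lem:std}(2) identify \(\psi^*\) with the identity of \((s^0E)(F)\).
\end{proof}

\begin{lemma}\label{lem:high}
For \(n>d\) we have \(\Phi_F(\I^n)\simeq0\).
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:std}(3) and \ref{lem:inv}, it suffices to show that \(\psi^*\) is zero on each \(\I^n(\hD^m_F)\). This group lies in \(I^n(L)\), where \(L=F(t_1,\dots,t_m)\), and \(I^n(L)\) is generated by \(n\)-fold Pfister forms. The map \(\psi^*\) sends \(L\) into \(F\cdot L^2\), which has dimension at most \(2^d\) over \(L^2\). So the \(2^n\) diagonal entries of the pullback of a Pfister form are linearly dependent over \(L^2\), which means that this pullback is isotropic. An isotropic bilinear Pfister form is metabolic \cite[Cor.~6.3]{EKM08}, hence zero in \(W(L)\).
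\end{proof}

We turn to the graded pieces \(\I^n/\I^{n+1}\cong\nu^n\). For an \(F\)-scheme \(U\), let \(U(\hD^m_F)\) be the set of \(F\)-morphisms \(\hD^m_F\to U\).

\begin{lemma}\label{lem:U}
For each \(n\), there are a smooth \(F\)-scheme \(U\) and a form \(\theta\in\nu^n(U)\) such that
\[
U(\hD^\bullet_F)\longrightarrow\nu^n(\hD^\bullet_F),\qquad f\longmapsto f^*\theta,
\]
is injective and its image contains the image of \(\psi^*\).
\end{lemma}

\begin{proof}
Choose an \(F^2\)-basis \(e_1,\dots,e_s\) of \(\Omega^n_F\) whose first \(r\) members are a basis of the closed forms. Let \(R\) be a localization of a smooth \(F\)-algebra, and for \(y=(y_1,\dots,y_s)\) with \(y_i\in R\) put
\[
\omega_y=\sum_i y_i^2e_i\in\Omega^n_R .
\]
By smoothness, \(F\otimes_{F^2}R^2\to R\) and \(\Omega^*_F\otimes_FR\to\Omega^*_R\) are injective. So forms over \(F\) that are independent over \(F^2\) stay independent over \(R^2\). It follows that \(\omega_y\) determines \(y\), and that \(d\omega_y=\sum_{i>r}y_i^2\,de_i\) vanishes only if \(y_i=0\) for all \(i>r\). Hence \(\omega_y\in\nu^n(R)\) if and only if \(y_i=0\) for \(i>r\) and
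\begin{equation}\label{eq:U}
\sum_{i\leq r}y_i\,C(e_i)=\sum_{i\leq r}y_i^2\,e_i\qquad\text{in }\Omega^n_F\otimes_FR .
\end{equation}
Written in an \(F\)-basis of \(\Omega^n_F\), this is a system of polynomial equations over \(F\). Let \(U\subset\A^r_F\) be its zero scheme. Squares have derivative zero, so the Jacobian is the constant map \(y\mapsto\sum y_iC(e_i)\), which is surjective because \(C\) is. Thus \(U\) is smooth. Let \(\theta=\omega_y\), with \(y\) the coordinate functions on \(U\). Then \(f\mapsto f^*\theta\) is a bijection from \(U(R)\) to the set of those \(\omega_y\) that lie in \(\nu^n(R)\).

Now take \(R=\mathcal O(\hD^m_F)\). The algebra \(\Omega^*_R\) is generated by \(R\), \(\Omega^*_F\) and the \(dt_j\). The map \(\psi^*\) fixes \(\Omega^*_F\) and kills the \(dt_j\). It sends \(R\) into the \(R^2\)-span of \(F\), since
\[
\psi^*(P/Q)=P(t^2)\,Q(t^2)\cdot Q(t^2)^{-2}
\]
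for polynomials \(P,Q\) with \(Q\) nonzero at the vertices. Therefore \(\psi^*\omega\) is of the form \(\omega_y\) for every \(n\)-form \(\omega\). Finally, \(\psi^*\) preserves \(\nu^n(R)\).
\end{proof}

For example, when \(F=k(x)\) and \(n=1\), the scheme \(U\) is the curve \(y_2=y_1^2+xy_2^2\).

\begin{lemma}\label{lem:graded}
For \(n\geq1\) we have \(\Phi_F(\K^M_n/2)\simeq0\).
\end{lemma}

\begin{proof}
Let \(E=\rmH(\K^M/2)\otimes\Gm^{\otimes n}\) and \(N=s^0E\). The space \(\Omega^\infty E(X)\) is the discrete set \(\nu^n(X)\), so we have a map of presheaves \(\lambda\colon\nu^n\to\Omega^\infty N\), additive on \(\pi_0\). By Lemma \ref{lem:std}(2),(3), it induces an equivalence
\begin{equation}\label{eq:lambda}
\bigl|\nu^n(\hD^\bullet_F)\bigr|\xrightarrow{\ \simeq\ }\bigl|\Omega^\infty N(\hD^\bullet_F)\bigr| .
\end{equation}

Take \((U,\theta)\) as in Lemma \ref{lem:U}. We claim that \(\lambda(\theta)=0\) in \(\pi_0N(U)\). By Lemma \ref{lem:std}(1) this can be checked at the generic points of \(U\), where \(\theta\) is a sum of symbols by Theorem \ref{thm:Kato}. Every symbol is a pullback of \(\sigma=\dlog x_1\wedge\dots\wedge\dlog x_n\in\nu^n(\Gm^{\times n})\). As \(\Gm^{\times n}\) is dense open in \(\A^n\), restriction to the point \((1,\dots,1)\) is an isomorphism on \(\pi_0N\). The form \(\sigma\) restricts to zero there because \(n\geq1\). Hence \(\lambda(\sigma)=0\), and the claim follows.

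By the Yoneda lemma, the composite \(U\xrightarrow{\theta}\nu^n\xrightarrow{\lambda}\Omega^\infty N\) is null as a map of presheaves on essentially smooth \(F\)-schemes. Evaluating on \(\hD^\bullet_F\) and using \eqref{eq:lambda}, we find that \(|U(\hD^\bullet_F)|\to|\nu^n(\hD^\bullet_F)|\) is null. By Lemma \ref{lem:U}, \(\psi^*\) factors through this map. So the self-equivalence \(\psi^*\) of \(|\nu^n(\hD^\bullet_F)|\) from Lemma \ref{lem:inv} is null, and this space is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
By Theorem \ref{thm:BF} and Lemma \ref{lem:std}(2), we need \(\Phi_F(\I^n)\simeq0\) for all \(n\geq1\) and all infinite function fields \(F\). This is Lemma \ref{lem:high} when \(n>d\). It follows for \(n=d,\dots,1\) in turn from \eqref{eq:ses} and Lemma \ref{lem:graded}.
\end{proof}

\begin{remark}\label{rmk:GL}
Lemmas \ref{lem:inv}, \ref{lem:U} and \ref{lem:graded} hold in any characteristic \(p>0\), with the same proofs. One replaces squares by \(p\)-th powers, writes \(1/Q=Q^{p-1}/Q^p\) to clear denominators, and uses the Bloch--Kato--Gabber theorem \cite[Thm.~2.1]{BK86} in place of Theorem \ref{thm:Kato}. So \(\rmH(\K^M/p)\) is effective, and therefore equivalent to its effective cover \(\HZ/p\). This is the Geisser--Levine theorem with \(\Z/p\)-coefficients. Conversely, a reader who prefers to quote that theorem, as \cite{Ber26} does, can skip Lemmas \ref{lem:U} and \ref{lem:graded}. The proof of Theorem \ref{thm:eff} then reduces to Lemmas \ref{lem:inv} and \ref{lem:high}.
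\end{remark}

\end{document}
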